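\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\up}[1]{\lceil #1\rceil_G}
\newcommand{\norm}[1]{\lVert #1\rVert_1}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Efficient Approximation on Uniformly Related Machines\\ with Setup Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study makespan minimization for $n$ jobs on $m$ uniformly related machines, where the jobs are divided into classes and a machine pays a setup for every class it processes.
Jansen, Maack and M\"acker gave an approximation scheme for this problem in which the degree of the running time grows with $1/\eps$.

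We give the first efficient polynomial time approximation scheme.
With $d=\eps^{-1}\log(1/\eps)$, its running time is $\min\{2^{O(d^3)},(m/\eps)^{O(d)}\}$ times a fixed polynomial in the input length.
Under the Satisfiability Hypothesis, we also show that a running time of $2^{O(\eps^{-2+\delta})}$ times a polynomial is impossible for every $\delta>0$, even on identical machines.
Hence, the bound $2^{O(d)}$ known for the problem without setups cannot be matched.
For inputs with at most $2^{1/\eps}$ machines, our upper and lower bounds have the same power of $1/\eps$ in the exponent.
\end{abstract}

\section{Introduction}
We consider the problem of distributing $n$ jobs among $m$ machines of different speeds so that the last machine finishes as early as possible.
Every job belongs to a class, and a machine has to be set up for a class before it can process jobs of that class.
Spreading a class over many machines thus helps to balance the load, but creates additional work.

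Jansen, Maack and M\"acker \cite{JMM} showed that this problem has a polynomial time approximation scheme.
Their dynamic program has $(nmK)^{\mathrm{poly}(1/\eps)}$ states, where $K$ is the number of classes.
Efficient schemes, in which $\eps$ does not affect the degree of the polynomial, are known if there are no setups \cite{J10,J26} or if the machines are identical \cite{JKMR}.
To the best of our knowledge, none was known for speeds and setups together.
In this paper we give such a scheme, and we investigate how much the setups must cost in terms of $1/\eps$.

\subsection{Model \& Notation}
An instance $I$ consists of $n$ jobs with sizes $p_j\ge0$, a partition of the jobs into $K$ nonempty classes with setup sizes $s_k\ge0$, and $m$ machines with speeds $v_i>0$.
All numbers are rational, and $|I|$ is the encoding length.
A schedule assigns each job to a machine.
The \emph{work} of a machine is the total size of its jobs plus $s_k$ for each class $k$ that occurs among them.
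The \emph{makespan} is the maximum over all machines of work divided by speed.
The machines are \emph{identical} if all speeds are $1$.

We write $\log$ for the binary logarithm and $x^+$ for $\max\{x,0\}$, and we set
\[ d=\eps^{-1}\log(1/\eps). \]

\subsubsection{Further Notions}
A \emph{polynomial time approximation scheme} (PTAS) finds, for each fixed $\eps>0$ and in polynomial time, a schedule whose makespan is at most $1+\eps$ times the optimum.
It is \emph{efficient} (an EPTAS) if its running time is $f(1/\eps)\,|I|^{O(1)}$ for a computable function $f$.
We use dual approximation \cite{HS87}: given a value $T$, we either find a schedule with makespan $(1+O(\eps))T$ or certify that makespan $T$ is impossible.

Our lower bounds assume the \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt \cite{SH}, in the form used in \cite{J26}.
It states that there is no $\delta>0$ for which a deterministic algorithm decides 3-SAT in time $2^{O(S^{1-\delta})}$, where $S$ is the number of variables plus the number of clauses.
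We do not use the stronger Exponential Time Hypothesis, whose refutation was recently announced (see \cite{MIT}).

\subsection{Related Work}
\emph{Uniformly Related Machines.}
Without setups, the first PTAS is due to Hochbaum and Shmoys \cite{HS88} and the first EPTAS to Jansen \cite{J10}.
The best current running time is $2^{O(d)}+O(n)$, obtained by Jansen \cite{J26}.
Extending an idea of Berndt, Deppert, Jansen and Rohwedder \cite{BDJR}, he describes the content of a machine by a sequence of pairwise merges, and we use this description as well.
The reduction of Chen, Jansen and Zhang \cite{CJZ} excludes time $2^{O(\eps^{-1+\delta})}+|I|^{O(1)}$ under SH (see \cite{J26}).
We know of no stronger lower bound for the problem with setups.

\emph{Setup Times.}
For identical machines, M\"acker et al.\ \cite{MMMR} gave constant factor approximations for equal setup sizes, and Jansen and Land \cite{JL} gave a PTAS for arbitrary ones.
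Jansen, Klein, Maack and Rau \cite{JKMR} obtained an EPTAS with running time $2^{O(\eps^{-3}\log^4(1/\eps))}|I|^{O(1)}$.
They first combine the jobs of a class into batches and then pack the batches, using an $n$-fold integer program.
We keep this division into two levels.
For uniformly related machines, the best previous result is the PTAS of \cite{JMM}, from which we adapt the first simplification steps.

\emph{Integer Programming.}
Eisenbrand and Weismantel \cite{EW} used the Steinitz lemma to bound the distance between fractional and integral solutions.
For block-structured programs, this technique was developed in \cite{EHK} and by Cslovjecsek et al.\ \cite{CEHRW}, who replace each block by its integer hull.
Our proximity argument follows these works.
The lower bounds for $n$-fold programs in \cite{HKKLL,RW} simulate large coefficients by repeated doubling, and our reduction realizes this idea with jobs and setups.

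\subsection{Our Results}
In Section~\ref{sec:uniform}, we present an EPTAS for uniformly related machines with setup times (Theorem~\ref{thm:eptas}).
Its running time is
\[ \min\Big\{2^{O(\eps^{-3}\log^3(1/\eps))},\ (m/\eps)^{O(\eps^{-1}\log(1/\eps))}\Big\}\cdot|I|^{O(1)}. \]
The first bound improves the dependence on $\eps$ even for identical machines, although we make no attempt to optimize the polynomial factor.
The main difficulty is that large objects must be placed integrally, while the number of size ranges and the number of classes are both unbounded.
We overcome it by a dichotomy.
If there are few fast machines, all relevant placements of large objects can be enumerated.
If there are many, they have enough spare room to absorb the difference between a fractional solution and a nearby integral one.

It is natural to ask for the dependence $2^{O(d)}$ that is achievable without setups.
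In Section~\ref{sec:identical}, we show that this is impossible under SH: the exponent must be essentially quadratic in $1/\eps$, even for identical machines and equal setup sizes.
More precisely, for every fixed $\gamma\in(0,1]$, the optimal exponent for inputs with $m\le2^{\eps^{-\gamma}}$ is $\eps^{-(1+\gamma)}$, up to factors $\eps^{-\delta}$ with arbitrarily small $\delta>0$ (Theorem~\ref{thm:hard}).
For unrestricted $m$ our bounds do not meet.
The optimal power of $1/\eps$ in the exponent lies between $2$ and $3$, and we leave its value open.

\section{Uniformly Related Machines}
\label{sec:uniform}
In this section, we design the EPTAS.
Let $W$ be the sum of all job and setup sizes, which we may assume to be positive.
The optimum lies between $W/(mv_{\max})$ and $W/v_{\max}$, so a binary search with $O(\log(m/\eps))$ steps reduces our task to the dual approximation problem for a value $T$.
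We call $c_i=Tv_i$ the \emph{capacity} of machine $i$, and we scale all sizes and capacities so that the largest capacity is $1$.
The smallest one is denoted by $c_{\min}$.

It suffices to achieve the ratio $1+O(\eps)$, and we assume that $1/\eps\ge64$ is a power of two.
Note that $d\le\eps^{-2}$.

\subsection{EPTAS}
The algorithm has four stages:
\begin{enumerate}
\item Simplify the instance so that each class involves only $O(d)$ sizes.
\item Describe schedules by a system of inequalities with one row per size.
\item Solve this system up to a small error, using dynamic programming for the large sizes and linear programming for the small ones.
\item Turn the solution into a schedule and place the objects left over.
\end{enumerate}

\paragraph{Simplification Steps.}
We use the grid
\[ G=\{2^e(1+t\eps) : e\in\ZZ,\ t\in\{0,\dots,1/\eps-1\}\}, \]
and write $\up{x}$ for the smallest grid point that is at least $x>0$.
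Then $x\le\up{x}\le(1+\eps)x$, and $\eps G=G$.
An \emph{octave} is an interval $[2^e,2^{e+1})$.
Any interval whose endpoints differ by a factor $\eps^{-O(1)}$ contains $O(d)$ grid points.

We obtain an instance $I'$ from $I$ as follows.
\begin{enumerate}
\item Increase every job or setup size below $\eps c_{\min}/n$ to this value.
\item Remove each job $j$ with $p_j\ge s_k/\eps$ from its class $k$, and make it a \emph{free job} of size $p_j+s_k$ that needs no setup. Delete empty classes.
\item In each class $k$, glue the jobs smaller than $\eps s_k$ greedily into groups of total size in $[\eps s_k,2\eps s_k)$. The last group may be smaller and is then padded to size $\eps s_k$. Each group becomes a single job.
\item Round all job sizes up to the grid.
\end{enumerate}
In $I'$, the job sizes of class $k$ lie in $[\eps s_k,(1+\eps)s_k/\eps]$.

\begin{lemma}\label{lem:simple}
If $I$ has a schedule with makespan $T$, then $I'$ has a schedule with work at most $(1+\eps)^7c_i$ on each machine $i$.
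Every schedule for $I'$ yields a schedule for $I$ with no more work on any machine.
\end{lemma}
\begin{proof}
Step 1 adds at most $2\eps c_{\min}$ to the work of a machine.
Steps 2 and 4 each increase it by a factor of at most $1+\eps$.
For Step 3, fix a class $k$ and consider the machines that hold a volume $V_i>0$ of its jobs smaller than $\eps s_k$.
We visit them one by one and give groups to machine $i$ until their unpadded volume reaches $V_i$ or no group remains.
This places all groups.
Including the padding, machine $i$ receives at most $V_i+3\eps s_k$.
It already pays the setup $s_k$, so over all classes its work grows by a factor of at most $1+3\eps$.
This proves the first claim.
For the second, we unpack the groups and note that the size of a free job covers its setup.
\end{proof}

We define the rounded capacities $\hat c_i=\up{(1+\eps)^{29}c_i}$, which satisfy $\hat c_i\le(1+\eps)^{30}c_i\le2$.
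If a job or setup size of $I'$ exceeds $2$, we reject $T$.
Let $G_0=G\cap[\eps c_{\min}/n,2]$.
Its cardinality is polynomial in $|I|$ and $1/\eps$.

\paragraph{Preliminaries.}
We use three known results.
\begin{enumerate}
\item[(A)] \emph{The Steinitz lemma} \cite{GS}. For any norm on $\RR^h$, vectors of norm at most $\Lambda$ with sum zero can be ordered so that all partial sums have norm at most $h\Lambda$.
\item[(B)] An integer program $\max\{c^\top x: Ax=b,\ x\in\ZZ^t_{\ge0}\}$ with $h$ equations and integer matrix entries of absolute value at most $\Delta$ can be solved in time $(h\Delta)^{O(h)}$ times a polynomial in $\norm{b}$ and the encoding length \cite{EW}.
\item[(C)] For rational polytopes with a known bound on the encoding length of the vertices, linear optimization and separation are equivalent under polynomial time oracle reductions. With either oracle, a point of the polytope can be written as a convex combination of vertices in polynomial time \cite{GLS}.
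\end{enumerate}

An \emph{item} is a set of jobs together with a \emph{size} from $G$, which is an upper bound on the work the item represents.
There are two kinds of \emph{operations} on items.
A \emph{raise} replaces the size of an item by the next grid point.
A \emph{merge} takes two items with sizes $a,a'$ satisfying $\eps a'\le a\le a'$ and forms their union with size $\up{a+a'}$.
The output of an operation is at least as large as its inputs together.
It is strictly larger than each input, by a factor of at most $4/\eps$.
In particular, only $O(d^2)$ different operations have their output in a given octave.

The next lemma is Lemma~3.3 of \cite{J26}, which builds on \cite{BDJR}.
We include a proof because we only allow merges of comparable sizes.

\begin{lemma}\label{lem:merge}
Any nonempty collection of items of total size $V$ can be turned by operations into one item of size at most $(1+10\eps)V$.
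\end{lemma}
\begin{proof}
If $t\equiv t'\pmod 2$, the sum of $2^e(1+t\eps)$ and $2^e(1+t'\eps)$ is a grid point, so these sizes can be merged without loss.
We do so as long as possible.
Afterwards, each octave contains at most two items.
Let $a_1\le\dots\le a_\ell$ be the remaining sizes and $A_i=a_1+\dots+a_i$.
The items in lower octaves than $a_i$ have total size less than $4a_i$, and hence $A_{i-1}\le5a_i$.

We show by induction that the first $i$ items can be combined into one of size $z_i\le(1+10\eps)A_i$, starting with $z_1=a_1$.
For $i>1$ we have $z_{i-1}\le6a_i$.
If $z_{i-1}<\eps a_i$, we raise this item to size $\eps a_i$.
It can now be merged with the $i$-th item, and
\[ z_i\le(1+\eps)(z_{i-1}+\eps a_i+a_i)\le z_{i-1}+(1+9\eps)a_i\le(1+10\eps)A_i. \qedhere\]
\end{proof}

Given some items and a multiset of operations, we \emph{execute} the operations in order of increasing output size, supplying an empty item whenever an input is missing.
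All items of size $g$ are then created before any of them is consumed.
Therefore, the number of items of size $g$ at the end is
\begin{equation}\label{eq:execute}
(\text{number given}+\text{number created}-\text{number consumed})^+ .
\end{equation}

\paragraph{Batches.}
A \emph{batch} of class $k$ is an item that consists of jobs of class $k$ and whose size also covers one setup $s_k$.
A \emph{batching} of class $k$ is a partition of its jobs into batches.
Its \emph{count vector} records the number of batches of each size.

We generate batchings by a small integer program.
Let $G_k=G\cap[\eps s_k,4s_k/\eps]$, so that $|G_k|=O(d)$.
There is a variable for each raise and each merge with all sizes in $G_k$.
There is also a variable for \emph{closing} an item of size $g\in G_k$, provided that $\up{g+s_k}\le2$.
Closing consumes the item and produces a batch of size $\up{g+s_k}$, which takes no further part in this program.
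For each $g\in G_k$, we require that the number of consumed items of size $g$, minus the number of created ones, equals the number of jobs of size $g$ in the class.

We write these equations as $B_kx=b_k$.
They have $O(d^2)$ variables, and every column has $\ell_1$-norm at most $3$.
Let $C_kx\in\RR^{G_0}$ count the batches produced by $x$, and define
\[ U_k=\{C_kx : B_kx=b_k,\ x\ge0\text{ integral}\}. \]
Executing $x$, with the closings last, shows that every $u\in U_k$ is the count vector of a batching.
Thus $\norm{u}\le n$.
Moreover, all batch sizes lie in $[s_k,5s_k/\eps]$.
By (B), we can optimize a linear function over $U_k$, or test membership in $U_k$ and find a corresponding batching, in time $d^{O(d)}|I|^{O(1)}$.
If some $U_k$ is empty, we reject $T$, which is justified by Lemma~\ref{lem:plan} below.

We call a set $V\subseteq\ZZ^h$ \emph{$\Lambda$-connected} if for all $v,v'\in V$ there are integer vectors $w_1,\dots,w_t$ with sum $v'-v$ and $\norm{w_i}\le\Lambda$, such that $v+\sum_{i\in S}w_i\in V$ for every $S\subseteq\{1,\dots,t\}$.
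We call the $w_i$ \emph{steps}.

\begin{lemma}\label{lem:connected}
Each set $U_k$ is $2^{O(d)}$-connected.
\end{lemma}
\begin{proof}
Let $x,x'$ be nonnegative integral solutions of $B_kx=b_k$, and let $h=|G_k|$.
Write $x'-x$ as a sum of as many nonzero integer vectors $f_i\in\ker B_k$ as possible, all in the same orthant as $x'-x$.
Adding any subset of them to $x$ gives another nonnegative solution, so we can take $w_i=C_kf_i$.
As $\norm{w_i}\le\norm{f_i}$, it remains to bound $\norm{f_i}$.

The equation $B_kf_i=0$ describes $\norm{f_i}$ signed columns with sum zero.
By (A), they can be ordered so that all partial sums have $\ell_1$-norm at most $3h$.
There are at most $2^h\binom{4h}{h}\le2^{5h}$ such integer points.
If $\norm{f_i}>2^{5h}$, two nonempty partial sums coincide.
The columns between them and the remaining columns then split $f_i$ into two nonzero kernel vectors in the same orthant, a contradiction.
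\end{proof}

\paragraph{Relaxed Schedule.}
Batches and free jobs can be combined without regard to classes.
Let $\Omega$ be the set of operations with all sizes in $G_0$.
For $\omega\in\Omega$, let $D_\omega\in\ZZ^{G_0}$ be the unit vector of its output size minus the unit vectors of its input sizes.
Let $\beta_g$ be the number of machines with $\hat c_i=g$ minus the number of free jobs of size $g$.
A \emph{plan} consists of vectors $u_k\in U_k$ and numbers $y_\omega\in\{0,\dots,n\}$ such that
\begin{equation}\label{eq:plan}
\sum_k u_k+\sum_{\omega\in\Omega}y_\omega D_\omega\le\beta .
\end{equation}
In a \emph{fractional plan}, we only require $u_k\in\conv U_k$ and $y_\omega\in[0,n]$.
We call machine $i$ \emph{fast} if $\hat c_i\ge\eps^8$, and let $N\ge1$ be the number of fast machines.

\begin{lemma}\label{lem:plan}
If $I$ has a schedule with makespan $T$, then there is a plan in which the batches of size at least $\eps^8$ and the operations with output size at least $\eps^8$ number at most $20N\eps^{-10}$ in total.
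\end{lemma}
\begin{proof}
Take the schedule for $I'$ from Lemma~\ref{lem:simple}.
On each machine, split the jobs of each class $k$ greedily into sets of volume at most $(2+\eps)s_k/\eps$, all but one of which have volume at least $s_k/\eps$.
Paying a separate setup for every set increases the work by a factor of at most $1+\eps$.
By Lemma~\ref{lem:merge}, each set can be combined into one item using only sizes in $G_k$.
We close this item.
The batches and free jobs on machine $i$ now have total size at most $(1+\eps)^{19}c_i$, and the count vectors belong to the sets $U_k$.

By Lemma~\ref{lem:merge} again, the content of a nonempty machine can be combined into one item of size at most $\hat c_i$, which we raise to size exactly $\hat c_i$.
Let $y_\omega$ count the operations of this second phase.
Then \eqref{eq:plan} holds.

The items of the second phase on machine $i$ form a tree with a root of size $\hat c_i\le2$.
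Sizes strictly increase towards the root, so no item is an ancestor of another item of the same size.
This gives $y_\omega\le n$.
It also shows that the tree has at most $\hat c_i/g$ items of size $g$.
Items of size at least $\eps^8$ occur only on fast machines, and $[\eps^8,2]$ contains at most $10d\le10\eps^{-2}$ grid points.
Hence, there are at most $N\cdot2\eps^{-8}\cdot10\eps^{-2}$ such items.
\end{proof}

\begin{lemma}\label{lem:realize}
Suppose we are given a batching with count vector $u_k\in\ZZ^{G_0}$ for each class, and numbers $y_\omega\in\{0,\dots,n\}$.
Let $\eta=\sum_ku_k+\sum_\omega y_\omega D_\omega-\beta$.
Then we can assign work at most $\hat c_i$ to each machine $i$ so that the unassigned jobs form at most $\eta_g^+$ items of each size $g$.
The sizes of these items cover the setups they need.
\end{lemma}
\begin{proof}
Execute the operations on the batches and free jobs.
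Then give each machine $i$ an item of size $\hat c_i$ if one is left, and apply \eqref{eq:execute}.
\end{proof}

By (B) and (C), we can solve any linear program with constraints $u_k\in\conv U_k$ and polynomially many explicit constraints in time $d^{O(d)}|I|^{O(1)}$.
We also obtain each $u_k$ as a convex combination of points of $U_k$.
The following standard observation makes most of these combinations trivial.

\begin{remark}\label{rem:basic}
Suppose that the sets $U_k$ of some classes are supported on $h$ common coordinates.
Then we can change the vectors $u_k\in\conv U_k$ of these classes, preserving their sum, so that $u_k\in U_k$ for all but $h$ of them.
\end{remark}
Indeed, the coefficients of the convex combinations satisfy one equation per class and $h$ equations for the sum.
In a basic solution, at most $h$ classes have more than one positive coefficient.

Now fix a threshold $\theta\in\{\eps^8,\eps^{10}\}$.
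A class is \emph{high} if $s_k\ge\theta$, and an operation in $\Omega$ is \emph{high} if its output size is at least $\theta$.
All other classes and operations are \emph{low}.
The left side of \eqref{eq:plan} splits accordingly into a \emph{high part} and a \emph{low part}.
The high part is supported on
\[ H=G_0\cap[\eps\theta/4,2],\qquad |H|=O(d), \]
and the low part is supported on the sizes below $5\theta/\eps$.
The low part may have many rows, but it can be rounded cheaply, because the errors form a geometric series.

\begin{lemma}\label{lem:round}
Let $\bar w$ be the low part given by vectors $\bar u_k\in\conv U_k$ and numbers $\bar y_\omega\in[0,n]$.
In time $d^{O(d)}|I|^{O(1)}$ we can compute batchings of the low classes and numbers $y_\omega\in\{0,\dots,n\}$ for the low operations whose low part $w$ is supported on the sizes below $5\theta/\eps$ and satisfies
\[ \sum_{g\in G_0}g\,(w_g-\bar w_g)^+=O(\eps). \]
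\end{lemma}
\begin{proof}
Group the low classes by the octave $[2^e,2^{e+1})$ that contains $s_k$.
The batch sizes of a group lie in $[2^e,10\cdot2^e/\eps]$.
By Remark~\ref{rem:basic}, we may assume that $\bar u_k\in U_k$ for all but $O(d)$ classes of each group.
For classes with $\bar u_k\in U_k$, we take a corresponding batching.

For each remaining class, find a real $\bar x\ge0$ with $B_k\bar x=b_k$ and $C_k\bar x=\bar u_k$.
Round $\bar x$ down and execute it, discarding empty batches.
Rounding down does not increase the number of created items of any size, and it reduces the total consumption by at most two items per variable.
By \eqref{eq:execute}, only $O(d^2)$ items remain unclosed.
We turn each of them into a batch by adding a setup and rounding up.
This gives a batching whose count vector exceeds $\bar u_k$ only by these $O(d^2)$ batches, each of size at most $5s_k/\eps$.
The total size of all extra batches is
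\[ \sum_{e:\,2^e<\theta}O(d)\cdot O(d^2)\cdot 10\cdot2^e/\eps=O(d^3\theta/\eps)=O(\eps). \]

Finally, set $y_\omega=\lfloor\bar y_\omega\rfloor$.
The vector $(y_\omega-\bar y_\omega)D_\omega$ is positive only at the inputs of $\omega$, and it contributes at most the output size of $\omega$ to the sum in the lemma.
With $O(d^2)$ operations per octave, these contributions add up to $O(d^2\theta)=O(\eps)$.
\end{proof}

\paragraph{Proximity.}
The high part cannot be rounded in this way, since a single extra item may fill a whole machine.
We show instead that if it has an integral solution at all, then it has one close to a given fractional solution.
The argument follows \cite{EW,CEHRW}.

\begin{lemma}\label{lem:prox}
Let $V_1,\dots,V_q\subseteq\ZZ^h$ be $\Lambda$-connected, where $\Lambda\ge1$, and let $\pi$ be the projection onto a subset of the coordinates.
Let $\bar v_\ell\in\conv V_\ell$, with $\bar v_\ell\in V_\ell$ for all but at most $f\ge1$ indices.
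Suppose that there are $\hat v_\ell\in V_\ell$ with $\pi(\sum_\ell\hat v_\ell)=\pi(\sum_\ell\bar v_\ell)$.
Then there are $v_\ell\in V_\ell$ with
\[ \pi\Big(\sum_\ell v_\ell\Big)=\pi\Big(\sum_\ell\bar v_\ell\Big)\quad\text{and}\quad\sum_\ell\norm{v_\ell-\bar v_\ell}\le(3fh^3\Lambda)^{h+1}. \]
\end{lemma}
\begin{proof}
All distances are in the $\ell_1$-norm.
We first show that each point of $\conv V_\ell$ is within distance $h^2\Lambda$ of $V_\ell$.
Let $v,v'\in V_\ell$ with steps $w_1,\dots,w_t$, and let $\lambda\in[0,1]$.
The polytope $\{\alpha\in[0,1]^t:\sum_i\alpha_iw_i=\lambda(v'-v)\}$ is nonempty, and a vertex of it has at most $h$ fractional entries.
Rounding them down gives a point of $V_\ell$ within distance $h\Lambda$ of $(1-\lambda)v+\lambda v'$.
By Carath\'eodory's theorem, each point of $\conv V_\ell$ is obtained by at most $h$ successive combinations with a further point of $V_\ell$.
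Each combination adds at most $h\Lambda$ to the error, which proves the claim.

Hence, there are $\tilde v_\ell\in V_\ell$ with $\sum_\ell\norm{\tilde v_\ell-\bar v_\ell}\le E$, where $E=fh^2\Lambda$.
The integer vector $a=\pi(\sum_\ell\hat v_\ell-\sum_\ell\tilde v_\ell)$ satisfies $\norm{a}\le E$.
Take the steps from $\tilde v_\ell$ to $\hat v_\ell$ for all $\ell$.
Their projections sum to $a$.
Let $S$ be an inclusion-minimal subfamily with this property, and obtain $v_\ell\in V_\ell$ from $\tilde v_\ell$ by adding the steps in $S$ that belong to index $\ell$.
The required equation then holds.

The projections of the steps in $S$, together with $-a$, are $|S|+1$ integer vectors of norm at most $E$ with sum zero.
Order them as in (A).
If two nonempty partial sums coincided, the vectors would split into two nonempty parts with sum zero.
The part not containing $-a$ could then be removed from $S$, contrary to minimality.
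Therefore, $|S|+1\le(2hE+1)^h$, and
\[ \sum_\ell\norm{v_\ell-\bar v_\ell}\le E+|S|\Lambda\le E(2hE+1)^h\le(3hE)^{h+1}. \qedhere\]
\end{proof}

We apply the lemma to the following subsets of $\ZZ^H$, which we call \emph{blocks}:
\begin{itemize}
\item the set $U_k$, for each high class $k$;
\item the set $\{tD_\omega:t=0,\dots,n\}$, for each of the $O(d^2)$ high operations $\omega$;
\item the set of nonnegative integer multiples of the unit vector of $g$, for each $g\in H$ with $g\ge5\theta/\eps$. These are the \emph{slack blocks}.
\end{itemize}
By Lemma~\ref{lem:connected}, all blocks are $2^{O(d)}$-connected.
For $\theta=\eps^{10}$ and any fractional plan, Remark~\ref{rem:basic} lets us assume that only $O(d)$ high classes have $\bar u_k\notin U_k$.
Thus we can take $h=O(d)$, $f=O(d^2)$ and $\Lambda=2^{O(d)}$.
We fix an integer
\[ \Gamma=2^{O(d^2)}, \]
depending only on $\eps$, that is at least $|H|$ and at least the bound of Lemma~\ref{lem:prox} for these values.

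\paragraph{Dynamic Program.}
The next lemma searches the neighborhood of a given choice of points.

\begin{lemma}\label{lem:dp}
Given blocks $V_1,\dots,V_q$, points $\bar v_\ell\in\conv V_\ell\cup\{0\}$ and an integer $\rho\ge1$, we can compute in time $(\rho d)^{O(d)}|I|^{O(1)}$ a set $Z$ of at most $(2\rho+1)^{|H|}$ vectors with the following properties.
\begin{enumerate}
\item Each $z\in Z$ comes with a representation $z=\sum_\ell v_\ell$, where $v_\ell\in V_\ell$, and satisfies $\norm{z-\sum_\ell\bar v_\ell}\le\rho$.
\item $Z$ contains every sum $\sum_\ell v_\ell$ with $v_\ell\in V_\ell$ and $\sum_\ell\norm{v_\ell-\bar v_\ell}\le\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
A state is a pair $(\ell,z)$ with $0\le\ell\le q$, $z\in\ZZ^H$ and $\norm{z-(\bar v_1+\dots+\bar v_\ell)}\le\rho$.
There are at most $(2\rho+1)^{|H|}$ states for each $\ell$.
We draw an edge from $(\ell-1,z)$ to $(\ell,z')$ if $z'-z\in V_\ell$, which can be tested in time $d^{O(d)}|I|^{O(1)}$ times a polynomial in $\log\rho$.
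Let $Z$ consist of all $z$ such that $(q,z)$ is reachable from $(0,0)$.
A path gives the representation in the first property.
For the second, the partial sums of the $v_\ell$ form a path by the triangle inequality.
\end{proof}

We can now solve the dual approximation problem.
The choice of $\theta$ depends on the number $N$ of fast machines.

\emph{Few fast machines: $N<\Gamma$.}
Set $\theta=\eps^8$.
Apply Lemma~\ref{lem:dp} to all blocks except the slack blocks, with $\bar v_\ell=0$ and $\rho=N\eps^{-11}$.
For each $z\in Z$, solve the linear program that asks for a fractional low part $\bar w$ with $z+\bar w\le\beta$.
If none of these programs is feasible, reject $T$.

This rejection is correct.
In the plan of Lemma~\ref{lem:plan}, every batch of a high class has size at least $\eps^8$, and $\norm{D_\omega}\le3$ for all $\omega$.
The contributions of the blocks therefore have total norm at most $60N\eps^{-10}\le\rho$.
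So the high part of that plan belongs to $Z$, and its low part solves the linear program.

Otherwise, take a feasible pair $z,\bar w$ and round $\bar w$ to $w$ by Lemma~\ref{lem:round}.
Since $z+w-\beta\le w-\bar w$, Lemma~\ref{lem:realize} leaves items of total size $O(\eps)$ unassigned.
We place them on a machine of capacity $1$.
The running time in this case is $(N/\eps)^{O(d)}|I|^{O(1)}$.

\emph{Many fast machines: $N\ge\Gamma$.}
Set $\theta=\eps^{10}$, and let $\pi$ be the projection onto the sizes $g\ge5\theta/\eps=5\eps^9$.
Compute a fractional plan, and reject $T$ if there is none.
Apply Remark~\ref{rem:basic} to its high classes, and let $\bar z$ and $\bar w$ be its high and low parts.
Low parts vanish under $\pi$.
Hence, adding slack to the fractional plan gives points $\bar v_\ell$ in the convex hulls of the blocks with $\pi(\sum_\ell\bar v_\ell)=\pi(\beta)$.
Apply Lemma~\ref{lem:dp} to these points with $\rho=\Gamma$, and look for a vector in $Z$ whose projection is $\pi(\beta)$.
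If there is none, reject $T$.

This rejection is correct as well.
If makespan $T$ is possible, there is a plan.
Adding slack to it gives points $\hat v_\ell$ of the blocks with $\pi(\sum_\ell\hat v_\ell)=\pi(\beta)$, and Lemma~\ref{lem:prox} shows that the search succeeds.

Otherwise, we remove the slack from the vector found and obtain an integral high part $z$ with
\[ z_g\le\beta_g\ \text{ for all } g\ge5\eps^9,\qquad\sum_{g<5\eps^9}|z_g-\bar z_g|\le\Gamma. \]
Round $\bar w$ to $w$ by Lemma~\ref{lem:round} and apply Lemma~\ref{lem:realize}.
No item of size at least $5\eps^9$ remains.
Since $\bar z+\bar w\le\beta$, the number of remaining items of a size $g<5\eps^9$ is at most
\[ (z_g-\bar z_g)^++(w_g-\bar w_g)^+ . \]
For each such $g$, set aside up to $\lceil(z_g-\bar z_g)^+\rceil$ of these items.
In total, this sets aside at most $\Gamma+|H|\le2N$ items, and we put at most two of them on each fast machine.
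The work of a fast machine $i$ grows by at most $10\eps^9\le10\eps\hat c_i$.
The other remaining items have total size $O(\eps)$ and go to a machine of capacity $1$.
The running time in this case is $\Gamma^{O(d)}|I|^{O(1)}$.

In both cases, each machine $i$ receives work at most $(1+O(\eps))c_i$, and Lemma~\ref{lem:simple} gives a schedule for $I$ with makespan $(1+O(\eps))T$.
Both running times are bounded by $(\min\{N,\Gamma\}/\eps)^{O(d)}|I|^{O(1)}$.
With $N\le m$ and $\Gamma=2^{O(d^2)}$, we arrive at our main result.

\begin{theorem}\label{thm:eptas}
Makespan minimization on uniformly related machines with setup times admits a deterministic EPTAS.
For $0<\eps\le1/2$ and $d=\eps^{-1}\log(1/\eps)$, it computes a $(1+\eps)$-approximation in time
\[ \min\big\{2^{O(d^3)},\,(m/\eps)^{O(d)}\big\}\cdot|I|^{O(1)}. \]
\end{theorem}

\begin{remark}
If every class has at most $n_{\max}$ jobs, then each $U_k$ is $2n_{\max}$-connected, using a single step.
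We can then take $\Gamma=(n_{\max}/\eps)^{O(d)}$, which gives the running time $(n_{\max}/\eps)^{O(d^2)}|I|^{O(1)}$.
\end{remark}

\section{Identical Machines}
\label{sec:identical}
In this section, we show that setups force a worse dependence on $\eps$ than that of the classical problem, even if all speeds are equal.

\subsection{Hardness of Fast Approximation}
\begin{theorem}\label{thm:hard}
Let $\gamma\in(0,1]$ and $\delta\in(0,1)$ be fixed.
Unless SH fails, no deterministic algorithm computes $(1+\eps)$-approximations in time
\[ 2^{O(\eps^{-(1+\gamma-\delta)})}\cdot|I|^{O(1)} \]
for all inputs with $m\le n\le2^{\eps^{-\gamma}}$.
This holds even for identical machines and equal setup sizes.
\end{theorem}

For $\gamma=1$, this excludes an EPTAS with running time $2^{O(\eps^{-2+\delta})}|I|^{O(1)}$.
For every $\gamma\in(0,1]$, the algorithm of Theorem~\ref{thm:eptas} needs time $2^{O(\eps^{-(1+\gamma)}\log(1/\eps))}|I|^{O(1)}$ on these inputs, so the power $1+\gamma$ is optimal.

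We reduce from systems $Ax=t$ in binary variables, with one class per variable.
The jobs of a class can be grouped into triples in just two ways.
A choice made for three of its jobs determines the grouping of six further jobs, then of twelve, and so on.
In this way, one decision moves exponentially many jobs while all sizes stay small.
A sum of squares argument excludes all unintended triples.

\begin{lemma}\label{lem:reduction}
Let $r,b,q\ge1$, $A\in\{0,\dots,2^b\}^{r\times q}$, $t\in\ZZ^r$ and $\xi\in\{0,\dots,q\}$.
Call $x\in\{0,1\}^q$ a solution if $Ax=t$ and $x$ has exactly $\xi$ ones.
In time polynomial in $r$, $q$, $2^b$ and the encoding length of $t$, we can either conclude that there is no solution, or construct a scheduling instance and an integer $T=O(r+b)$ with the following properties.
\begin{enumerate}
\item The machines are identical, all sizes are integers, and all setup sizes are equal.
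\item There are $n=4m=O(q(r+b)4^b)$ jobs.
\item A schedule with makespan at most $T$ exists if and only if there is a solution.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Levels.}
Let $L=2b+2r+1$.
We use \emph{levels} $0,\dots,L$.
For $0\le\ell<L$, we define a multiset $\tau_\ell$ of three levels and a number $N_{\ell+1}$, starting from $N_0=3$:
\[
\begin{array}{lll}
\tau_\ell=\{\ell,\ell,\ell+1\}, & N_{\ell+1}=N_\ell/2 & \text{if $\ell$ is odd and $\ell>2b$,}\\[2pt]
\tau_\ell=\{\ell,\ell+1,\ell+1\}, & N_{\ell+1}=2N_\ell & \text{otherwise.}
\end{array}
\]
All $N_\ell$ are multiples of $3$.
For $\ell\ge2b$, we have $N_\ell=3\cdot4^b$ if $\ell$ is even and $N_\ell=6\cdot4^b$ if $\ell$ is odd.
The \emph{types} are the multisets $\tau_\ell$, $\{0,0,0\}$ and $\{L,L,L\}$.
In each type, the levels differ by at most one.

For each variable $x_k$, there is a class $k$ with $N_\ell$ jobs of level $\ell$ for every $\ell$.
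Row $i\in\{1,\dots,r\}$ is represented by the even level $\ell_i=2b+2i$.
In class $k$, exactly $A_{ik}$ of the jobs of level $\ell_i$ are \emph{marked}.
No other jobs are marked.

The jobs of the levels $\ell$ and $\ell+1$ of a class can be partitioned into triples of type $\tau_\ell$.
This gives two groupings of the class:
\begin{itemize}
\item \emph{Grouping $1$} does so for every even $\ell$.
\item \emph{Grouping $0$} does so for every odd $\ell<L$, and uses the types $\{0,0,0\}$ and $\{L,L,L\}$ for the jobs of the levels $0$ and $L$.
\end{itemize}
These are the only possibilities, as far as the numbers of triples of each type are concerned.
Indeed, the three jobs of level $0$ either form one triple, or all lie in triples of type $\tau_0$.
For $0<\ell<L$, level $\ell$ occurs only in $\tau_{\ell-1}$ and $\tau_\ell$.
If the triples of type $\tau_{\ell-1}$ use all jobs of level $\ell$, then $\tau_\ell$ is not used.
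If $\tau_{\ell-1}$ is not used, then the triples of type $\tau_\ell$ use all jobs of the levels $\ell$ and $\ell+1$.
The claim follows by induction.

Each of the types $\tau_{\ell_i}$ and $\tau_{\ell_i-1}$ contains level $\ell_i$ exactly once, and its other two levels are odd.
Hence, Grouping $1$ of class $k$ has $A_{ik}$ triples of type $\tau_{\ell_i}$ with one marked job, and Grouping $0$ has $A_{ik}$ such triples of type $\tau_{\ell_i-1}$.

\emph{Slots.}
Apply Grouping $1$ to any $\xi$ classes and Grouping $0$ to the others.
For each resulting triple, create a \emph{slot} of the same type, and let $m$ be the number of slots.
For each row $i$, mark $t_i$ slots of type $\tau_{\ell_i}$ and $\sum_kA_{ik}-t_i$ slots of type $\tau_{\ell_i-1}$.
If this is impossible, there is no solution, because the groupings chosen by a solution would provide such a marking.

The \emph{weight} of a job is four times its level, plus one if it is marked.
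The weight of a slot is four times the sum of the levels in its type, plus one if it is marked.
By construction, the jobs and the slots have the same total weight and the same total sum of squared levels.

\emph{The instance.}
Let $B=12L+4$, which exceeds the weight of every slot.
A job of weight $w$ has size $B+w$.
For each slot of weight $W$, we add a \emph{filler job} of size $8B-W$.
The fillers form one additional class.
All setup sizes are $2B$, there are $m$ machines, and $T=15B$.
The first two properties are immediate.

Suppose that $x$ is a solution, and apply Grouping $x_k$ to each class $k$.
The triples can be matched to slots with the same type and the same number of marks.
We give each machine one triple and the filler of its slot.
Its work is $(3B+W)+(8B-W)+2\cdot2B=T$.

Conversely, consider a schedule with makespan at most $T$.
Two fillers and their setup need more than $16B$, so each machine has exactly one filler and corresponds to a slot.
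If this slot has weight $W$, the room left after the filler and its setup is $5B+W<6B$.
Jobs of two classes would need at least $6B$, and so would four jobs.
As there are $3m$ jobs besides the fillers, each machine has exactly three of them, all from one class, and their weight is at most $W$.
Since the total weights agree, their weight is exactly $W$.
A triple has at most three marks, so its level sum and its number of marks both equal those of the slot.

Among the integer triples with a given sum, the sum of squares is minimized only by the one whose entries differ by at most one.
So the sum of squared levels on each machine is at least that of its slot.
The totals agree again, and hence each triple has the type of its slot.
Therefore, each class $k$ uses Grouping $x_k$ for some $x_k\in\{0,1\}$.
Counting the slots of type $\{0,0,0\}$ shows that $x$ has $\xi$ ones.
Counting the marked slots of type $\tau_{\ell_i}$ gives $\sum_kA_{ik}x_k=t_i$.
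\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Consider a 3-SAT formula with $S$ variables and clauses in total.
We introduce a binary variable for each literal and two binary slack variables for each clause, so $q=2S$.
For each variable of the formula, we require its two literals to sum to $1$.
For each clause, we require its distinct literals and its slack variables to sum to $3$.
These $S$ equations are solvable if and only if the formula is satisfiable.
For every binary vector, all left sides lie in $\{0,\dots,5\}$.

Divide the equations into $r=\lceil S^{1/(1+\gamma)}\rceil$ groups, each containing at most $b'=\lceil S^{\gamma/(1+\gamma)}\rceil$ equations.
Add up the equations of each group with the multipliers $1,8,8^2,\dots$
No carries occur, so we obtain an equivalent system with $r$ rows and coefficients at most $2^b$, where $b=3b'$.

Apply Lemma~\ref{lem:reduction} for each $\xi\in\{0,\dots,q\}$.
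The instances satisfy $T=O(S^{1/(1+\gamma)})$ and $\log n=O(S^{\gamma/(1+\gamma)})$.
We can thus choose an integer $1/\eps=O(S^{1/(1+\gamma)})$ with $1/\eps>T$ and $n\le2^{\eps^{-\gamma}}$.
All makespans are integers and $(1+\eps)T<T+1$, so a $(1+\eps)$-approximation decides whether makespan $T$ is possible.
An algorithm as in the theorem would therefore decide the formula in time
\[ 2^{O(S^{1-\delta/(1+\gamma)})}\cdot2^{O(S^{\gamma/(1+\gamma)})}, \]
contradicting SH.
\end{proof}

\begin{remark}
For unrestricted $m$, Theorems~\ref{thm:eptas} and~\ref{thm:hard} leave a gap between the powers $2$ and $3$.
By Lemma~\ref{lem:reduction} with $b=r$, a scheme with running time $2^{O(\eps^{-\alpha})}|I|^{O(1)}$, where $\alpha\ge1$, solves systems with $q$ binary variables, $r$ rows and nonnegative $r$-bit coefficients in time $2^{O(r^\alpha)}q^{O(1)}$.
The algorithm of \cite{EW} takes time $2^{O(r^3)}q^{O(1)}$ for such systems, and the Strong ILP Hypothesis of Rohwedder and W\k{e}grzycki \cite{RW} asserts that the power $3$ is necessary for bounded integer programs with these parameters.
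We do not take this as evidence that $3$ is optimal here, since Chen, Mao and Zhang \cite{CMZ} have recently solved bounded integer programs with the largest coefficient raised only to a power linear in the number of rows.
We do not know whether their methods extend to the blocks of Section~\ref{sec:uniform}.
\end{remark}

\end{document}
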